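\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title[Convex solutions of finite age]{Convex solutions of finite age to curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Once a convex solution to curve shortening flow has existed for time $T$, its squared curvature agrees up to $C/T$, on each of two arcs, with that of a line, a circle, a Grim Reaper or an Angenent oval. The constant $C$ is absolute. Moreover, a compact convex solution is approximated throughout its life by a single shrinking circle or oval, with relative error at most a constant times the fraction of the area which remains. Both rates are optimal. The limit $T\to\infty$ is the classification of convex ancient solutions due to Bourni, Langford and Tinaglia.
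\end{abstract}

\maketitle

\section{Introduction}

A family $\{\Gamma_t\}$ of smooth, connected plane curves is a solution to \emph{curve shortening flow} if it has parametrizations satisfying
\[
\partial_t\gamma=\partial_s^2\gamma\,,
\]
where $s$ is arc-length. It is \emph{convex} if each $\Gamma_t$ is the boundary of a closed convex set $\Omega_t$. We say that the timeslice $\Gamma_t$ has \emph{age} $T$ if the solution is defined at least on $(t-T,t]$, so that the timeslices of an \emph{ancient} solution have every age. We orient $\Gamma_t$ counterclockwise and write $(\cos\theta,\sin\theta)$ for its unit tangent, $\nu=(\sin\theta,-\cos\theta)$ for its outward normal and $\kappa$ for its curvature. We also set $\tau:=-t$.

Up to rigid motions and time translations, there are four standard convex ancient solutions. In the last two, $a>0$ and $|ax|<\pi/2$.
\begin{itemize}
\item[--] The \emph{stationary line} has $\kappa^2=0$.
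\item[--] The \emph{shrinking circle} has $\kappa^2=1/(2\tau)$.
\item[--] The \emph{Grim Reaper} $\{\cos ax=e^{a^2t-ay}\}$ has $\kappa^2=a^2\cos^2\theta$.
\item[--] The \emph{Angenent oval} $\{\cos ax=e^{a^2t}\cosh ay\}$ has
\[
\kappa^2=a^2\cos^2\theta+a^2/(e^{2a^2\tau}-1)\,.
\]
\end{itemize}
Thus their timeslices satisfy $\kappa^2=Q(\nu)$ for a nonnegative quadratic form $Q$ on $\R^2$, and every such form occurs.

Bourni, Langford and Tinaglia \cite{BLT} proved that there are no other convex ancient solutions. We remove the hypothesis that the solution be ancient, with an error term of optimal order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a timeslice of age $T$ of a convex solution to curve shortening flow. Then $\Gamma$ is the union of two arcs $\Gamma^1$, $\Gamma^2$ such that
\[
|\kappa^2-Q_i(\nu)|\le \frac{C}{T}\quad\text{on}\;\;\Gamma^i
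\]
for some nonnegative quadratic forms $Q_1$, $Q_2$. If $\Gamma$ is noncompact, then we may take $Q_1=Q_2$, of rank at most one.
\end{theorem}

In the compact case, one ancient solution describes the whole evolution.

\begin{theorem}\label{thm:compact}
There is an absolute constant $C$ with the following property. Let $\{\Gamma_t\}_{t\in[-T,0)}$ be a compact convex solution which shrinks to the origin at time zero, and let $w$ be the minimal width of $\Omega_{-T}$. Then there is a shrinking circle or Angenent oval $\{\partial O_t\}_{t<0}$, which also shrinks to the origin at time zero, such that, for all $t\in[-T,0)$,
\[
e^{-h}O_t\subset\Omega_t\subset e^{h}O_t\,,\quad\text{where}\quad h=C\,\frac{\tau}{T}\,\min\Big\{1,\frac{\tau}{w^2}\Big\}^{5/2}.
\]
The family $\{O_t\}$ is determined by the function $\lim_{t\to0}\big(\kappa^2(\theta,t)-\frac1{2\tau}\big)$. In particular, it does not depend on $T$.
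\end{theorem}

Here $\tau/T$ is the fraction of the initial area which remains at time $t$. No bound on the curvature or the eccentricity of the initial curve is assumed.

Letting $T\to\infty$ recovers the theorem of \cite{BLT}, which is not used in our proofs. For compact solutions, Theorem \ref{thm:compact} gives $\Omega_t=O_t$. For noncompact solutions other than lines, Theorem \ref{thm:main} gives $\kappa=a\cos(\theta-\theta_0)$ on each timeslice, and \eqref{eq:evol} below then shows that the solution is a Grim Reaper.

We make no attempt to find the best constants, but the form of the estimates is sharp.

\begin{proposition}\label{prop:sharp}
There is a constant $c>0$ for which the following hold.
\begin{itemize}
\item[(a)] There are convex timeslices with $T\max\kappa^2$ arbitrarily large for which the error in Theorem \ref{thm:main} is at least $c/T$, for any choice of arcs and forms.
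\item[(b)] For compact curves, Theorem \ref{thm:main} is false with one arc in place of two.
\item[(c)] For each small $\lambda>0$ there are solutions for which the inclusions of Theorem \ref{thm:compact} require $h\ge c\lambda$ when $\tau/T=\lambda$. There is also a solution for which they require $h\ge c\tau^{7/2}$ as $\tau\to0$.
\item[(d)] Theorem \ref{thm:compact} is false for closed embedded curves of total curvature at most $5\pi$, even if $h$ is only required to stay bounded as $\tau/T\to0$.
\end{itemize}
\end{proposition}

The theorem of \cite{BLT} followed work of Daskalopoulos, Hamilton and \v Se\v sum \cite{DHS} on compact solutions and of X.-J.~Wang \cite{Wa} on entire ones. It has since been extended by K.~Choi, Seo, Su and Zhao \cite{CSSZ} to embedded ancient solutions of finite entropy, or of finite total curvature. The only further examples in that class are the noncompact graphical trombones of Angenent and You \cite{AY}. Our theorems go in a different direction and do not contain that result. Indeed, (d) shows that convexity cannot be dropped at finite age, although by \cite{CSSZ} it is automatic for closed embedded ancient solutions of finite total curvature.

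The earlier results we know for solutions which are not ancient are either qualitative or depend on the initial curve. Gage and Hamilton \cite{GH} proved that compact convex solutions become round, and Andrews and Bryan \cite{AB} bounded their curvature by that of an oval chosen in terms of the initial curve. B.~Choi, K.~Choi and Daskalopoulos \cite{CCD} proved that noncompact convex solutions in a strip converge to a Grim Reaper. Closest to Theorem \ref{thm:compact} is a result of Hu \cite[Theorem 6.1]{Hu}: when a convex body is stretched more and more in one direction, the resulting flows converge to an Angenent oval at each fixed time before extinction. That is proved by compactness and gives no rate.

In Section \ref{sec:noncompact} we treat noncompact curves, and compact curves far from extinction, by reading the Harnack inequality as an ordinary differential inequality in $\theta$. This way of finding a Grim Reaper goes back to Angenent \cite{An}. Section \ref{sec:compact} contains the main step. We observe that the defining function of the oval satisfies a \emph{linear} equation along \emph{every} solution, and use this to follow a long thin curve until its eccentricity is bounded. In Section \ref{sec:completing} we continue to the extinction time using a monotone functional from \cite{DHS}. Section \ref{sec:sharp} contains the examples.

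\section{The noncompact case}\label{sec:noncompact}

Throughout, $c$ and $C$ are positive constants which may change from line to line. They, and the constants implicit in $O(\cdot)$, are absolute unless we say otherwise. Stationary lines need no discussion, so by the strong maximum principle we may assume that $\kappa>0$ after the initial time. As functions of $(\theta,t)$, the curvature and the support function $\sigma=\langle\gamma,\nu\rangle$ satisfy
\begin{equation}\label{eq:evol}
\kappa_t=\kappa^2(\kappa_{\theta\theta}+\kappa)\quad\text{and}\quad \sigma_t=-\kappa\,.
\end{equation}
A compact convex solution loses area at the rate $2\pi$ and shrinks to a point, with $\max\kappa/\min\kappa\to1$ \cite{GH}.

We use standard interior estimates for parabolic equations \cite{EH,Li}. In particular:
\begin{itemize}
\item[($*$)] If $\Gamma_t$ has age $r^2$ and $\Omega_t$ contains a disc of radius $r$, then $r^{k+1}|\partial_s^k\kappa|\le C(k,\Lambda)$ at the points of $\Gamma_t$ within distance $\Lambda r$ of that disc.
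\end{itemize}
Indeed, near such a point, convexity and comparison with small circles make the solution a uniformly Lipschitz graph for a definite time before $t$.

If $\Gamma_t$ is noncompact, then $\theta$ ranges over an interval of length at most $\pi$ and $\Omega_t$ contains a half-strip. By convexity, ($*$) then applies at every point, with constants which are locally uniform in time. So $\kappa$ and $\kappa_s$ are bounded and, since $\int\kappa\,ds\le\pi$, the curvature tends to zero at both ends. Hamilton's Harnack inequality \cite{Ha} for complete convex solutions of bounded curvature is therefore available in all cases. It states that, on a timeslice of age $T$,
\begin{equation}\label{eq:harnack}
m:=\kappa_{\theta\theta}+\kappa+\frac1{2T\kappa}\ge0\,.
\end{equation}

\begin{lemma}\label{lem:ode}
On a timeslice of age $T$ which has a point with $\theta=0$,
\[
\kappa(\theta)=\kappa(0)\cos\theta+\kappa_\theta(0)\sin\theta+D(\theta)-E(\theta)\,,
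\]
where $D(\theta):=\int_0^\theta\sin(\theta-\omega)\,m(\omega)\,d\omega$ and
\[
E(\theta):=\frac1{2T}\int_0^\theta\frac{\sin(\theta-\omega)}{\kappa(\omega)}\,d\omega=\frac{\langle\gamma(\theta)-\gamma(0),\nu(\theta)\rangle}{2T}\,.
\]
If $\theta$ lies between $0$ and $\theta'$, and $|\theta'|\le2\pi/3$, then $0\le D(\theta)\le2D(\theta')$ and $0\le E(\theta)\le 2E(\theta')$.
\end{lemma}
\begin{proof}
The first identity is variation of constants, and the second follows from $\gamma_\theta=\kappa^{-1}(\cos\theta,\sin\theta)$. The inequalities follow from \eqref{eq:harnack}, since $0\le\sin|\theta-\omega|\le2\sin|\theta'-\omega|$ for $\omega$ between $0$ and $\theta$.
\end{proof}

We allow compact curves in the rest of this section, provided that their area is not small compared with their age.

\begin{lemma}\label{lem:cap}
Given $\beta>0$, there exist $\e_0\in(0,1)$ and $C$, depending only on $\beta$, with the following property. Suppose that $\Gamma$ has age $T=1/\e\ge1/\e_0$ and bounds a convex region of area at least $\beta T$, possibly infinite. Suppose also that $\kappa(0)=1$ and $\kappa_\theta(0)=0$, and let $(\theta_-,\theta_+)$ be the largest interval about $0$ on which $\kappa>\e$. Then $\kappa(\theta_\pm)=\e$,
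\[
|\theta_\pm\mp\tfrac\pi2|\le C\e\quad\text{and}\quad|\kappa-\cos\theta|\le C\e\;\;\text{on}\;\;[\theta_-,\theta_+]\,.
\]
\end{lemma}
\begin{proof}
Let $\theta$ increase from $0$ to $\min\{\theta_+,\pi/2\}$. As long as $E\le4\e$, Lemma \ref{lem:ode} gives $\kappa\ge\cos\theta-4\e$, and hence $5\kappa\ge\cos\theta$. Since $\sin(\theta-\omega)\le\cos\omega$, this in turn gives $E\le\frac{5\pi}4\e<4\e$. So these inequalities hold on the whole interval. In particular, $\theta_+\ge\frac\pi2-6\e$. The corresponding statements hold for negative $\theta$.

Set $K:=6+200/\beta$. If $\frac\pi2\le\theta\le\min\{\theta_+,\frac\pi2+K\e\}$ and $\e_0$ is small, then we still have
\[
E(\theta)\le\frac\e2\int_0^\theta\frac{|\cos\omega|+K\e}{\max\{\e,\frac15\cos\omega\}}\,d\omega\le\frac\e2\Big(\frac{5\pi}2+CK\e\log\frac1\e+2K^2\e\Big)\le4\e\,.
\]
Suppose that $\theta_+>\frac\pi2+K\e$. By the second formula for $E$, the tangent lines at the angles $0$, $\frac\pi2+K\e$ and $-\frac\pi2+6\e$ all pass within distance $8$ of $\gamma(0)$. They bound a triangle which contains $\Gamma$, has base at most $17$ and has height at most $17/((K-6)\e)$. Its area is less than $\beta/\e$, a contradiction.

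So $\theta_+\le\frac\pi2+K\e$. Since $\kappa\to0$ at any end of $\Gamma$, we have $\kappa(\theta_+)=\e$. Thus $E(\theta_+)\le4\e$ and $D(\theta_+)=\e-\cos\theta_++E(\theta_+)\le(K+5)\e$. Lemma \ref{lem:ode} now gives the claim on $[0,\theta_+]$. The same argument applies on $[\theta_-,0]$.
\end{proof}

\begin{theorem}\label{thm:young}
Theorem \ref{thm:main} holds for noncompact curves. It also holds, with $C=C(\beta)$, for compact curves which enclose area at least $\beta T$.
\end{theorem}
\begin{proof}
In the noncompact case take $\beta=1$. Call $k>0$ \emph{large} if $k^2T>1/\e_0$. Suppose that $\kappa$ has a critical point $\theta_i$ with large value $k_i$. After rescaling, Lemma \ref{lem:cap} provides an open interval $J_i$ about $\theta_i$ whose endpoints are within $C/(k_i^2T)$ of $\theta_i\pm\frac\pi2$. We have $\kappa>1/(k_iT)$ in $J_i$, with equality at its endpoints, and
\[
|\kappa^2-k_i^2\cos^2(\theta-\theta_i)|\le C/T\quad\text{on}\;\;\overline{J_i}\,.
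\]
Decreasing $\e_0$, we may assume that $|J_i|>3\pi/4$. Note that $1/(k_iT)$ is not large.

If $\max\kappa$ is not large, take $Q_1=Q_2=0$. Otherwise, construct $J_1$ at a maximum of $\kappa$. If $\kappa$ takes a large value outside $J_1$, construct $J_2$ at its maximum there, and so on. Since $1/(k_iT)$ is nondecreasing in $i$, the intervals are disjoint. So the process stops after one step if $\Gamma$ is noncompact, and after at most two if it is compact. Outside the intervals, $\kappa^2\le C/T$.

Set $Q_i(\nu):=k_i^2\cos^2(\theta-\theta_i)$. If $\Gamma$ is noncompact, then the angles outside $J_1$ lie within $C/(k_1^2T)$ of $\theta_1\pm\frac\pi2$. So $Q_1(\nu)\le C/T$ there, and $Q_1$ serves on all of $\Gamma$. If $\Gamma$ is compact, we take as our arcs $J_1$ and its complement. When there is no $J_2$, we use $Q_2=0$. Otherwise, the angles outside $J_1\cup J_2$ have total length at most $C/(k_2^2T)$, so $Q_2(\nu)\le C/T$ there, and $Q_2$ serves on the complement of $J_1$.
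\end{proof}

\section{The compact case}\label{sec:compact}

In this section, $\{\Gamma_t\}_{t\in[-T,0)}$ is a compact convex solution which shrinks to a point of the $x$-axis at time zero, so that $\Omega_t$ has area $2\pi\tau$. We assume that
\begin{equation}\label{eq:thin}
\Omega_{-T}\text{ lies in a vertical strip of width $1$ and has height at most }13T\,,
\end{equation}
and that $\e:=1/T$ is smaller than an absolute constant.

We call the points where $\theta=0$ and $\theta=\pi$ the lower and upper \emph{tips}. Set
\[
\ell_\pm(\tau):=\max_{\Gamma_{-\tau}}(\pm y)\quad\text{and}\quad d:=\min\{\ell_+-y,\ \ell_-+y\}\,,
\]
and let $W(\tau)$ be the length of $\Omega_{-\tau}\cap\{y=0\}$. Let $\cL:=\partial_t-\partial_s^2$, where $\partial_t$ is taken along the normal motion. Then
\begin{equation}\label{eq:caloric}
\cL x=\cL y=\cL\theta=0\quad\text{and}\quad\cL e^{\mu y+\mu^2t}=\mu^2\cos^2\theta\,e^{\mu y+\mu^2t}\ge0
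\end{equation}
for every $\mu\in\R$.

We first show that the two sides of the curve are almost vertical. The Grim Reaper comparison below, and the control of $W$ in Lemma \ref{lem:rough}, have counterparts in \cite[Lemma 3.1 and Proposition 3.3]{Hu}.

\begin{lemma}\label{lem:slope}
We have $\ell_\pm(\tau)\ge\tau-1$ and, for $\tau\le T/2$,
\begin{equation}\label{eq:slope}
|\cos\theta|\le4\e+6e^{-d/2}\,.
\end{equation}
\end{lemma}
\begin{proof}
Centre the strip on the $y$-axis and let $0\le\tau\le\tau'\le T$. The Grim Reaper $y=\ell_+(\tau')+1-(t+\tau')+\log\cos x$ lies above $\Gamma_t$ at time $-\tau'$, and hence at all later times. Together with the same comparison from below, this gives
\begin{equation}\label{eq:tips}
\ell_\pm(\tau')\ge\ell_\pm(\tau)+\tau'-\tau-1\,.
\end{equation}
Taking $\tau=0$ proves the first claim.

Now fix $\bar\tau\le T/2$ and consider, for $t\in[-T,-\bar\tau]$, the supersolution
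\[
B:=e^{(t+\bar\tau)/4}\big(e^{(y-\ell_+(\bar\tau))/2}+e^{(-y-\ell_-(\bar\tau))/2}\big)\,.
\]
By \eqref{eq:tips}, $B\ge e^{-1/2}$ at the tips, and also at those points of $\Gamma_{-T}$ where $d\le(T-\bar\tau)/2$. At the other points of $\Gamma_{-T}$, convexity and \eqref{eq:thin} give $|\cot\theta|\le1/d\le4\e$. The maximum principle on the arcs $\{0\le\theta\le\pi\}$ therefore yields $|\theta-\frac\pi2|\le4\e+\frac\pi2e^{1/2}B$. Since $B\le2e^{-d/2}$ at time $-\bar\tau$, we obtain \eqref{eq:slope} on the right side of the curve. The left side is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:rough}
There are absolute constants $\tau_*$ and $c_1\in(0,\frac14]$ such that the following hold for $\tau_*\le\tau\le c_1T$, with $\delta:=\e+e^{-\tau/8}$.
\begin{itemize}
\item[(a)] Where $|y|\le\tau/2$, we have $|\cos\theta|\le C\delta$ and $\kappa\le C\delta(\tau^{-1}+\sqrt\e)$.
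\item[(b)] $c\le W\le1$ and $\ell_\pm\le C\tau$.
\item[(c)] There are numbers $k_\pm=\pi/W+O(\delta\tau)$ such that $\big|\kappa-k_\pm|\cos\theta|\big|\le C\delta$ on $\Gamma_t\cap\{\pm y\ge0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (a) and (b) for $\tau_*\le\tau\le T/4$. Set $r:=\min\{\tau/4,\sqrt T/2\}$. On either side of the curve, $\theta$ is a function of $(y,t)$ and satisfies $\theta_t=\sin^2\theta\,\theta_{yy}$. In the backward parabolic cylinder of radius $r$ about a point with $|y|\le\tau/2$, we have $d\ge\tau/4-1$, so $\theta$ is within $C\delta$ of $\pm\pi/2$. The interior gradient estimate gives $\kappa\le|\theta_y|\le C\delta/r$, which proves (a).

The region $\Omega_{-T/4}$ has area $\pi T/2$ and height at most $13T$, so it has a horizontal chord of length at least $\pi/26$. Chord length is concave in $y$ and $\ell_\pm(T/4)\ge T/4-1$, so $W(T/4)\ge c$. By (a),
\[
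W(T/4)-W(\tau)\le C\big(\e\log T+\sqrt\e+e^{-\tau/8}\big)\,.
\]
Hence $W(\tau)\ge c$ if $\tau_*$ is large and $\e$ is small. Since $\frac12W(\ell_++\ell_-)\le2\pi\tau$, we obtain (b).

We prove (c) on the lower half $\{y\le0\}=\{\theta_-\le\theta\le\theta_+\}$. By (a), both $\theta_\pm\mp\frac\pi2$ and $\kappa(\theta_\pm)$ are $O(\delta)$. Apply Lemma \ref{lem:ode}, with age $T/2$, and set $k:=\kappa(0)$. By (b), $E(\theta_\pm)\le\e(1+C\delta\tau)\le C\e$. Thus
\[
0\le D(\theta_\pm)\le C\delta(1+k)-\kappa_\theta(0)\sin\theta_\pm\,.
\]
As $\sin\theta_\pm$ is close to $\pm1$, it follows that $|\kappa_\theta(0)|$ and $D(\theta_\pm)$ are at most $C\delta(1+k)$. Therefore $|\kappa-k\cos\theta|\le C\delta(1+k)$ on the lower half. Integrating with respect to arc-length gives
\[
|\pi-kW|\le C\delta\tau(1+k)\,.
\]
We can make $\delta\tau$ as small as we like by taking $\tau_*$ large and $c_1$ small. Then $k\le C$, and (c) follows.
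\end{proof}

We now normalize the solution. Set $\tau_1:=T^{1/5}$ and dilate parabolically by the factor $\pi/W(\tau_1)$, which lies between two absolute constants. We continue to write $\tau_*$, $\tau_1$ and $T$ for the rescaled times, and $\e$ for $1/T$. Thus $\tau_1$ is comparable to $\e^{-1/5}$, and $e^{-c\tau_1}=O(\e)$ for each fixed $c>0$. After a horizontal translation, $\Gamma_{-\tau_1}$ crosses the $x$-axis at $x=\pm\pi/2$. Estimate \eqref{eq:slope} and Lemma \ref{lem:rough} remain true with different constants: the exponents become $-cd$ and $-c\tau$, and the region in (a) becomes $\{|y|\le\eta\tau\}$ for an absolute constant $\eta\in(0,\frac12]$.

Integrating the bound for $\kappa$ in (a) in time from $\tau_1$, we see that $\Gamma_t$ crosses the $x$-axis at $x=\pm\frac\pi2+O(\e(\tau+\tau_1)+e^{-c\tau})$. So (c) gives
\begin{equation}\label{eq:rough}
\big|\kappa-|\cos\theta|\big|\le C\big(\e+\e(\tau+\tau_1)|\cos\theta|+e^{-c\tau}\big)\quad\text{for}\;\;\tau_*\le\tau\le c_1T\,.
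\end{equation}
Observe that $d\ell_\pm/d\tau$ is the curvature at the corresponding tip, and that $(\theta-x)_s=\kappa-\cos\theta$. Integrating \eqref{eq:rough} in time, and along the curve from the $x$-axis, we find for $\tau_*\le\tau\le\tau_1+1$ that
\begin{equation}\label{eq:apriori}
|\ell_\pm-\tau|\le C\,,\qquad|\theta-x|+|\kappa-\cos\theta|\le C(\e\tau_1+e^{-c\tau})\;\;\text{on}\;\;\{y\le\eta\tau\}\,.
\end{equation}
Here $\theta$ is the branch which vanishes at the lower tip. Every statement about the lower part of the curve has a counterpart for the upper part, obtained by rotating through $\pi$. Since $\kappa$ is bounded by \eqref{eq:rough}, so are its derivatives for $\tau_*\le\tau\le\tau_1+1$. Interior estimates for $\cL$ therefore hold in this range on backward parabolic neighbourhoods of a fixed size.

The exponential terms in these estimates reflect the interaction of the two tips, and are not $O(\e)$ when $\tau$ is bounded. The following identities account for this interaction exactly.

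\begin{lemma}\label{lem:identities}
Given constants $\alpha_\pm$, set $P_\pm:=\alpha_\pm e^{t\pm y}$, $\rho:=4P_+P_-=4\alpha_+\alpha_-e^{2t}$,
\[
G:=\cos x-P_+-P_-\quad\text{and}\quad\Psi_\pm:=G_s\mp G\sin\theta\,.
\]
Then, along any solution to curve shortening flow,
\begin{gather}
\cL G=\cos^2\theta\,G\,,\qquad\cL\Psi_\pm=(\kappa\pm\cos\theta)^2\Psi_\pm\,,\label{eq:linear}\\
\Psi_\pm=\mp\sin(\theta\pm x)\pm2P_\mp\sin\theta\,,\label{eq:psi}\\
(\kappa^2-\cos^2\theta)\big(1-\rho-2G\cos x-\Psi_+\Psi_-\big)=(2P_++\partial_s\Psi_-)(2P_-+\partial_s\Psi_+)\,.\label{eq:product}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:caloric}, each of $\cos x$ and $e^{t\pm y}$ satisfies $\cL f=\cos^2\theta\,f$. Set $n:=(\sin x,P_+-P_-)$. Then $G_s=-\langle n,\gamma_s\rangle$, which gives \eqref{eq:psi}. Since $\cL(\theta\pm x)=0$ and $(\theta\pm x)_s=\kappa\pm\cos\theta$, the first term in \eqref{eq:psi} satisfies the second equation in \eqref{eq:linear}. So does the other term, because
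\[
\cL(P_\mp\sin\theta)=(\cos^2\theta+\kappa^2\pm2\kappa\cos\theta)P_\mp\sin\theta\,.
\]
Differentiating \eqref{eq:psi} gives
\begin{align*}
2P_\mp+\partial_s\Psi_\pm&=(\kappa\pm\cos\theta)\big(\mp\cos(\theta\pm x)\pm2P_\mp\cos\theta\big)\\
&=(\kappa\pm\cos\theta)\big(\langle n,\nu\rangle\mp G\cos\theta\big)\,.
\end{align*}
Multiplying these two identities yields \eqref{eq:product}, since $\langle n,\nu\rangle^2=|n|^2-G_s^2$ and $|n|^2=1-\rho-2G\cos x+G^2$.
\end{proof}

The advantage of $\Psi_-$ over $G$ is that its potential $(\kappa-\cos\theta)^2$ is small on the whole lower half of the curve, including the tip.

Let $\tau_0\ge\tau_*$ be a large constant, to be fixed in the next proof; we take $\e$ small enough that $\tau_0\le\sqrt{\tau_1}$. Choose $\alpha_\pm$ so that $G$ vanishes at both tips of $\Gamma_{-\tau_0}$. By \eqref{eq:apriori}, this linear system has diagonal entries in $[c,C]$, off-diagonal entries $O(e^{-2\tau_0})$ and right hand sides in $[\frac12,1]$. So it has a solution, and $c\le\alpha_\pm\le C$ with constants independent of $\tau_0$. We may also assume that $\rho\le\frac12$ and $|x|\le2$ for $\tau_0\le\tau\le\tau_1$.

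\begin{lemma}\label{lem:key}
If $\tau_0$ is a sufficiently large absolute constant, then
\begin{equation}\label{eq:G}
|G|\le C\e\tau\,(1+\tau e^t\cosh y)\quad\text{on $\Gamma_t$ for}\;\;\tau_0\le\tau\le\tau_1\,.
\end{equation}
Moreover, there is a constant $b=O(\e)$ such that
\begin{equation}\label{eq:dpsi}
\partial_s\Psi_-=b\tau\cos\theta+O(\e)\quad\text{on $\Gamma_t\cap\{y\le0\}$ for}\;\;\tau_0\le\tau\le\sqrt{\tau_1}\,.
\end{equation}
\end{lemma}
\begin{proof}
Until $\tau_0$ is fixed, all constants are independent of it. Set
\[
M:=\e+\max_\pm\ \sup\big\{\tau^{-1}|\Psi_\pm|:\ \pm y\ge0,\ \tau_0\le\tau\le\tau_1\big\}\,.
\]
By \eqref{eq:psi}, $M\le C$. By \eqref{eq:psi} and \eqref{eq:apriori},
\begin{equation}\label{eq:start}
|\Psi_-|\le C\e\tau_1\quad\text{on}\;\;\{y\le\eta\tau\}\;\;\text{for}\;\;\tau_1\le\tau\le\tau_1+1\,.
\end{equation}

\begin{claim}\label{claim:G}
$|G|\le CM\tau(1+\tau e^t\cosh y)$ for $\tau_0\le\tau\le\tau_1$.
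\end{claim}
\begin{proof}[Proof of the claim]
It suffices to consider $y\le0$. The function $H:=e^{y-t}G$ satisfies
\[
H_s=e^{y-t}\Psi_-\quad\text{and}\quad\cL H=-2\sin\theta\,H_s\,.
\]
At the lower tip, $e^{y-t}\le C$ and $\kappa\ge\frac12$ by \eqref{eq:apriori}. Also $|\Psi_-|+|\partial_s\Psi_-|\le CM\tau$ there, by \eqref{eq:linear}, \eqref{eq:start} and interior estimates. The tip moves along the curve with the bounded speed $-\kappa_s/\kappa$. So the value of $H$ at the tip has time derivative $O(M\tau)$. It vanishes at $\tau_0$, and is therefore $O(M\tau^2)$. We now integrate $H_s$ from the tip up to a point at height $y\le0$. Since $ds\le|dx|+|dy|$, we obtain $|H|\le CM\tau^2+CM\tau e^{y-t}$. Multiplying by $e^{t-y}$ proves the claim.
\end{proof}

As $\Psi_--\Psi_+=2G\sin\theta$ and $e^t\cosh y\le C$, it follows that
\begin{equation}\label{eq:crude}
|G|+|\Psi_+|+|\Psi_-|\le CM\tau^2\quad\text{on all of $\Gamma_t$ for}\;\;\tau_0\le\tau\le\tau_1\,.
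\end{equation}
We improve this by applying the maximum principle on the part of the solution where
\[
y\le\eta\tau\quad\text{and}\quad\tau_0\le\tau\le\tau_1\,.
\]

By Lemma \ref{lem:rough}(a), the two arcs of $\Gamma_{-\tau_1}\cap\{|y|\le\eta\tau_1\}$ satisfy
\[
\theta=\pm\tfrac\pi2+O(\e)\quad\text{and}\quad x=\pm\tfrac\pi2+m_\pm y+O(\e y^2/\tau_1)
\]
for some slopes $m_\pm=O(\e)$. Define $b_0,b=O(\e)$ by $b_0\pm\frac\pi2b=m_\pm$, and set
\[
F:=\Psi_-+(b_0+bx)y\,.
\]
Then
\begin{equation}\label{eq:Finitial}
|F|\le C\e(1+y^2/\tau_1)\quad\text{on}\;\;\Gamma_{-\tau_1}\cap\{y\le\eta\tau_1\}\,.
\end{equation}
For $|y|\le\eta\tau_1$ this follows from \eqref{eq:psi}, because the terms linear in $y$ cancel. For $y\le-\eta\tau_1$ it follows from \eqref{eq:start}.

Next, $\cL F=(\kappa-\cos\theta)^2\Psi_--2b\cos\theta\sin\theta$. We estimate this using \eqref{eq:slope}, \eqref{eq:apriori} and \eqref{eq:crude}. Since $M\le C$, $\e\tau_1^5\le C$ and $d\ge\tau-|y|-C$, we find
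\begin{equation}\label{eq:LF}
\begin{split}
|\cL F|&\le CM\tau^2(\e^2\tau_1^2+e^{-c\tau})+C\e(\e+e^{-cd})\\
&\le C\big(\e/\tau_1+\e e^{-\mu\tau}\cosh\mu y+Me^{-\mu\tau}\big)
\end{split}
\end{equation}
for a small absolute constant $\mu\in(0,\eta/2]$. Consider the barrier
\[
B:=\e\Big(1+\frac{y^2+3(\tau_1-\tau)}{\tau_1}+e^{-\mu\tau}\cosh\mu y\Big)+M\big(e^{\mu y-\mu^2\tau}+e^{-\mu\tau}\big)\,.
\]
By \eqref{eq:caloric},
\[
\cL B\ge\e/\tau_1+(\mu-\mu^2)\e e^{-\mu\tau}\cosh\mu y+\mu Me^{-\mu\tau}\ge c|\cL F|\,.
\]
When $\tau=\tau_1$, we have $|F|\le CB$ by \eqref{eq:Finitial}. When $y=\eta\tau$, we have $|F|\le CM\tau^2\le CMe^{\mu\eta\tau/2}\le CB$ by \eqref{eq:crude}. So $|F|\le CB$ throughout. In particular,
\begin{equation}\label{eq:F}
|F|\le C\e(1+\tau^2/\tau_1)+CMe^{-\mu^2\tau}\quad\text{on}\;\;\{y\le1\}\,.
\end{equation}
Thus $|\Psi_-|\le C\e\tau+CMe^{-\mu^2\tau_0}$ on $\{y\le0\}$. The same bound holds for $\Psi_+$ on $\{y\ge0\}$, so
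\[
M\le C\e+Ce^{-\mu^2\tau_0}M\,.
\]
We now fix $\tau_0$ so large that the last term can be absorbed. Then $M\le C\e$, and Claim \ref{claim:G} gives \eqref{eq:G}.

Finally, \eqref{eq:LF} and \eqref{eq:F} show that $F$ and $\cL F$ are $O(\e)$ on $\{y\le1\}$ for $\tau_0\le\tau\le\sqrt{\tau_1}+1$. By the interior gradient estimate, $F_s=O(\e)$ in the range of \eqref{eq:dpsi}. That is, $\partial_s\Psi_-=-by\cos\theta+O(\e)$. This gives \eqref{eq:dpsi}, because $|(y+\tau)\cos\theta|\le C(1+d)(\e+e^{-cd})\le C$ there.
\end{proof}

\begin{theorem}\label{thm:halves}
For $\tau_0\le\tau\le c_1T$, there are nonnegative quadratic forms $Q_\pm$ such that $|\kappa^2-Q_\pm(\nu)|\le C\e$ on $\Gamma_t\cap\{\pm y\ge0\}$. At $\tau=\tau_0$ we have $\kappa\ge c$ and, as a function of $\theta$,
\begin{equation}\label{eq:C2}
\Big\|\kappa^2-\cos^2\theta-\frac\rho{1-\rho}\Big\|_{C^2}\le C\e\,.
\end{equation}
\end{theorem}
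\begin{proof}
If $\tau\ge\sqrt{\tau_1}$, then $e^{-c\tau}=O(\e)$, and the first claim follows from Lemma \ref{lem:rough}(c). So let $\tau\le\sqrt{\tau_1}$ and consider $y\le0$. By \eqref{eq:crude} and interior estimates, $G$, $\Psi_\pm$ and $\partial_s\Psi_\pm$ are all $O(\e\tau^2)$. Since $\tau^2(\e\tau_1+e^{-c\tau})\le C$, \eqref{eq:apriori} shows that the left hand side of \eqref{eq:product} is
\[
(\kappa^2-\cos^2\theta)(1-\rho)+O(\e)\,.
\]
On the right hand side, $P_+=O(e^{-\tau})$ and $P_-=\cos x-P_+-G$, so that
\[
2P_-+\partial_s\Psi_+=2\cos\theta+O(\e\tau_1+e^{-c\tau})\,.
\]
By \eqref{eq:dpsi}, the right hand side is therefore
\[
\rho+2P_+\partial_s\Psi_++(2P_-+\partial_s\Psi_+)\partial_s\Psi_-=\rho+2b\tau\cos^2\theta+O(\e)\,.
\]
As $b\tau\rho=O(\e)$, we conclude that
\[
\kappa^2=\frac\rho{1-\rho}+(1+2b\tau)\cos^2\theta+O(\e)\,.
\]
This proves the first claim on the lower half, and hence also on the upper half.

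At $\tau=\tau_0$, interior estimates for \eqref{eq:linear} give $\partial_s^kG=O(\e)$ for $k\le4$. By \eqref{eq:product}, the function in \eqref{eq:C2} and its first two $s$-derivatives are $O(\e)$. Since $\rho\ge c$ at this time, $\kappa\ge c$. Now \eqref{eq:C2} follows from $\partial_\theta=\kappa^{-1}\partial_s$.
\end{proof}

\section{Completing the proofs}\label{sec:completing}

It remains to follow the solution up to its extinction time. For $\zeta\in\mathbb C$, set
\[
p_\zeta:=|\zeta|\coth(2|\zeta|\tau)+\re(\zeta e^{2i\theta})\,,\qquad p_0:=\frac1{2\tau}\,.
\]
This is the squared curvature of an Angenent oval with $a^2=2|\zeta|$, or of the shrinking circle if $\zeta=0$. Write $\kappa_\zeta:=\sqrt{p_\zeta}$. We take support functions with respect to the extinction point, so that $\sigma=\int_0^\tau\kappa\,d\tau'$ and $\sigma_\zeta=\int_0^\tau\kappa_\zeta\,d\tau'$ by \eqref{eq:evol}.

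\begin{lemma}\label{lem:round}
Let $\{\Gamma_t\}_{t\in[-\bar\tau,0)}$ be a compact convex solution which shrinks to a point at time zero. Suppose that, at time $-\bar\tau$,
\[
\kappa\ge\Lambda^{-1}\quad\text{and}\quad\big\|\partial_\theta\big(\kappa^2-\re(\zeta_0e^{2i\theta})\big)\big\|_{C^1}\le\xi\,,
\]
where $\bar\tau$, $1/\bar\tau$, $|\zeta_0|$ and $\xi$ are at most $\Lambda$. Then there exists $\zeta$ such that, for $0<\tau\le\bar\tau$,
\[
|\zeta-\zeta_0|\le C\xi\,,\qquad|\kappa^2-p_\zeta|\le C\xi\tau^{5/2}\,,\qquad|\log(\sigma/\sigma_\zeta)|\le C\xi\tau^{7/2}
\]
and $\sigma,\sigma_\zeta\ge c\sqrt\tau$. The constants depend only on $\Lambda$.
\end{lemma}
\begin{proof}
We may assume that $\bar\tau=1$. Set $p:=\kappa^2$ and $q:=p_{\theta\theta\theta}+4p_\theta$, and write $\|\cdot\|$ for the $L^2(d\theta)$ norm. As in \cite{DHS}, equation \eqref{eq:evol} gives
\begin{equation}\label{eq:ptheta}
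(p_\theta)_t=pq\,,
\end{equation}
so that
\[
I:=\int(p_{\theta\theta}^2-4p_\theta^2)\,d\theta\quad\text{satisfies}\quad\frac{dI}{d\tau}=2\int pq^2\,d\theta\,.
\]
If $p^{(n)}$ is the Fourier component of $p$ of frequency $n\ge0$, then
\[
I=\sum_n n^2(n^2-4)\|p^{(n)}\|^2\quad\text{and}\quad\|q\|^2=\sum_n n^2(n^2-4)^2\|p^{(n)}\|^2\ge5I\,.
\]

We claim that $I\ge0$. Since the curve is closed, $\int e^{i\theta}p^{-1/2}d\theta=0$. Writing $u(\theta):=p(\theta)-p(\theta+\pi)$ and applying the mean value theorem, we obtain $\int gue^{i\theta}d\theta=0$ for a function $g$ with values between $\min p^{-3/2}$ and $\max p^{-3/2}$. As $\tau\to0$, we have $\max g/\min g\to1$, and hence $\|u^{(1)}\|\le o(1)\|u\|$. So, for small $\tau$, the only negative term of $I$ is dominated by the terms with odd $n\ge3$. Monotonicity then gives $I\ge0$ for all $\tau$.

By the maximum principle, $\min p$ is nondecreasing in $t$. Since $I(1)\le C\xi^2$, it follows that
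\begin{equation}\label{eq:qL2}
\int_0^1\|q\|^2d\tau\le C\xi^2\,.
\end{equation}
Write $p^{(2)}=\re(z(\tau)e^{2i\theta})$, and note that $\|p-p^{(0)}-p^{(2)}\|_{C^2}\le C\|q\|$. The function $p^{(0)}q$ has no component of frequency two, so \eqref{eq:ptheta} gives
\begin{equation}\label{eq:z}
|z'|\le C\|p-p^{(0)}\|\,\|q\|\le C(|z|+\|q\|)\|q\|\,.
\end{equation}
By \eqref{eq:qL2} and Gronwall's inequality, $z$ stays within $C\xi$ of $\zeta_0$ and has a limit $\zeta$ as $\tau\to0$.

Two closed curves of positive curvature which bound convex regions of equal area have equal curvature at some $\theta$. (Otherwise, the difference of their support functions, in one order, would be the support function of a convex body, and one area would be larger.) Comparing with the shrinking circle, we deduce that
\begin{equation}\label{eq:pbound}
\Big|p-\frac1{2\tau}\Big|\le\max p-\min p\le C(1+\|q\|)\,.
\end{equation}
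For $\tau\le\frac12$, averaging this over $[\tau,2\tau]$ and using the monotonicity of $\min p$ gives $\tau\min p\ge\frac12\log2-C\sqrt\tau$. Since also $p\ge\Lambda^{-2}$, we have $p\ge c/\tau$ for all $\tau\le1$. Moreover,
\[
\frac{dI}{d\tau}\ge10\,I\min p\ge\Big(\frac5\tau-C-C\|q\|\Big)I\,.
\]
Hence $I\le C\xi^2\tau^5$, and so
\[
\int_0^\tau\|q\|^2d\tau'\le C\tau I(\tau)\le C\xi^2\tau^6\,.
\]
By \eqref{eq:z}, this gives $|z-\zeta|\le C\xi\tau^{7/2}$.

Now consider $v:=\partial_\theta(p-p_\zeta)$, which satisfies $v_t=p(v_{\theta\theta}+4v)$. If $\tau\le\frac12$, the last two estimates provide $\tau'\in[\tau,2\tau]$ at which $\max|v|\le C\xi\tau^{5/2}$. If $\tau\ge\frac12$, the same is true at $\tau'=1$. By \eqref{eq:pbound}, the integral of $\max p$ over $[\tau,\tau']$ is bounded, so the maximum principle gives $|v|\le C\xi\tau^{5/2}$ at $\tau$ as well. Since $p-p_\zeta$ vanishes somewhere, $|p-p_\zeta|\le C\xi\tau^{5/2}$.

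Finally, $\kappa$ and $\kappa_\zeta$ are at least $c\tau^{-1/2}$, so $|\kappa-\kappa_\zeta|\le C\xi\tau^3$. Integrating in time gives $\sigma,\sigma_\zeta\ge c\sqrt\tau$ and $|\sigma-\sigma_\zeta|\le C\xi\tau^4$.
\end{proof}

Note that $\kappa^2-\frac1{2\tau}\to\re(\zeta e^{2i\theta})$ as $t\to0$. This limit determines $\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We have to show that $|\log(\sigma/\sigma_\zeta)|\le h$. Rescale and rotate so that $w=1$ and $\Omega_{-T}$ lies in a vertical strip of width one. The area of a convex body is at least half the product of its diameter and its minimal width. So the diameter of $\Omega_{-T}$ is at most $4\pi T$. In particular, $T\ge1/(4\pi)$ and \eqref{eq:thin} holds.

Suppose first that $T$ is at most some absolute constant. Then $\Omega_{-T/2}$ contains a disc of radius $c$. By ($*$), $\kappa$ and its derivatives are bounded for $\tau\in[\frac T2,\frac{3T}4]$. Since $\int\kappa\,ds=2\pi$, the parabolic Harnack inequality \cite{Li} for $\cL\kappa=\kappa^3$ gives $\kappa\ge c$ at $\tau=T/2$. Lemma \ref{lem:round}, with $\zeta_0=0$ and $\xi=C$, proves the claim for $\tau\le T/2$. For $\tau\in[\frac T2,T]$, both $\sigma$ and $\sigma_\zeta$ lie in $[c,C]$, which suffices.

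Now suppose that $T$ is large, and normalize as in Section \ref{sec:compact}. Then $c\le w\le C$, and the extinction point is $(x_0,0)$ with $|x_0|\le\pi/2$. By Theorem \ref{thm:halves}, Lemma \ref{lem:round} applies with $\bar\tau=\tau_0$, $\zeta_0=\frac12$ and $\xi=C\e$. This proves the claim for $\tau\le\tau_0$, with $\zeta=\frac12+O(\e)$. The explicit formulae give $|\kappa_\zeta-\kappa_{1/2}|\le C\e$ for all $\tau$, and hence
\begin{equation}\label{eq:models}
|\sigma_\zeta-\sigma_{1/2}|\le C\e\tau\quad\text{and}\quad c\le\frac{\sigma_{1/2}}{1+\tau|\cos\theta|}\le C\quad\text{for}\;\;\tau\ge1\,.
\end{equation}

\begin{claim}\label{claim:centre}
$\alpha_\pm=\frac12+O(\e)$ and $x_0=O(\e)$.
\end{claim}
\begin{proof}[Proof of the claim]
At $\tau=\tau_0$ we have $\kappa^2=p_{1/2}+O(\e)$. Comparing with \eqref{eq:C2} gives $4\alpha_+\alpha_-=1+O(\e)$. At the same time, $\Gamma_t$ is within Hausdorff distance $C\e$ of the oval $\{\cos(x-x_0)=e^t\cosh y\}$. By \eqref{eq:G}, $G=O(\e)$ on this oval. Subtracting the values of $G$ at its two tips gives $\alpha_+-\alpha_-=O(\e)$. Subtracting the values at its two points on the $x$-axis gives $\sin x_0=O(\e)$.
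\end{proof}

\begin{claim}\label{claim:support}
$|\sigma-\sigma_{1/2}|\le C\e\tau\,\sigma_{1/2}$ for $\tau_0\le\tau\le c_1T$.
\end{claim}
\begin{proof}[Proof of the claim]
First let $\tau\le\tau_1$. Given $(x,y)\in\Gamma_t$, set $g(r):=\cos rx-e^t\cosh ry$. By \eqref{eq:G} and Claim \ref{claim:centre},
\[
|g(1)|\le C\e\tau(1+\tau e^t\cosh y)\le C\e\tau_1^2\,,
\]
which is small. For $|r-1|\le1/\tau$, both terms in
\[
-g'(r)=x\sin rx+e^ty\sinh ry
\]
are nonnegative, since $|x|\le2$. If $e^t\cosh y\le1/\tau$, then $\cos x\le\frac12$, and the first term is at least $c$. Otherwise $\tau/2\le|y|\le\tau+C$, and the second term is at least $c\tau e^t\cosh y$. In either case, $-g'(r)\ge c(1+\tau e^t\cosh y)$. Since $\e\tau^2$ is small, $g$ vanishes at some $r=1+O(\e\tau)$.

Thus the radial functions of $\Gamma_t$ and of the oval $\{\cos x=e^t\cosh y\}$ have ratio $1+O(\e\tau)$. The same is then true of their support functions about the origin. As $x_0=O(\e)$, the claim follows for $\tau\le\tau_1$.

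For $\tau_1\le\tau\le c_1T$, we have $\kappa_{1/2}=|\cos\theta|+O(\e)$. So \eqref{eq:rough} gives $|\kappa-\kappa_{1/2}|\le C\e(1+\tau|\cos\theta|)$. Integrate this from $\tau_1$ and use \eqref{eq:models}.
\end{proof}

By Claim \ref{claim:support} and \eqref{eq:models}, there is an absolute constant $c_2\in(0,c_1]$ such that $\sigma/\sigma_{1/2}$ and $\sigma_\zeta/\sigma_{1/2}$ lie in $[\frac12,2]$, and $|\log(\sigma/\sigma_\zeta)|\le C\e\tau$, for $\tau_0\le\tau\le c_2T$. Finally, for $c_2T\le\tau\le T$, both $\sigma$ and $\sigma_\zeta$ are comparable to $1+T|\cos\theta|$. The lower bounds follow from monotonicity in $\tau$, and the upper bounds from \eqref{eq:thin} and \eqref{eq:models}. So $|\log(\sigma/\sigma_\zeta)|\le C\le C\tau/T$ in this range too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:young}, we may assume that $\Gamma$ is compact and encloses area $2\pi\tau$ with $\tau\le c_1T/2$. Then $\Gamma$ is the timeslice at time $-\tau$ of a solution which is defined on $[-T',0)$, where $T':=\tau+T/2$, and which shrinks to a point at time zero. Note that $\tau\le c_1T'$. The desired estimate is scale invariant, so we may normalize as in the preceding proof. If $T'$ is bounded, or if $\tau\le\tau_0$, then Lemma \ref{lem:round} gives $|\kappa^2-p_\zeta|\le C/T'$ on all of $\Gamma$. In the remaining case we apply Theorem \ref{thm:halves}.
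\end{proof}

\section{Optimality}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) For $k>0$, consider the convex expanding solution $\{\sqrt t\,\Gamma\}_{t>0}$ (see \cite{Hal}) determined by
\[
\kappa_{\theta\theta}+\kappa=-\frac1{2\kappa}\,,\qquad\kappa(0)=k\,,\qquad\kappa_\theta(0)=0\quad\text{on}\;\;\Gamma\,.
\]
The timeslice $\Gamma$ has age one. As $k\to\infty$, we have $\kappa/k\to\cos\theta$ smoothly on $[-1,1]$. Since $p=\kappa^2$ is proportional to $1/t$, \eqref{eq:ptheta} gives
\[
p_{\theta\theta\theta}+4p_\theta=-p_\theta/p\to2\tan\theta\quad\text{on}\;\;[-1,1]\,.
\]
If two arcs cover $\Gamma$, then one of them contains $[\frac12,1]$ or $[-1,-\frac12]$. The operator $\partial_\theta^3+4\partial_\theta$ annihilates every $Q(\nu)$. Integrating against a fixed bump function on that interval therefore shows that $\sup|p-Q(\nu)|\ge c$ there when $k$ is large.

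(b) Let $\Omega_{-T}$ be an isosceles triangle with horizontal base of length one, with its corners slightly rounded, and of area $2\pi T$. It satisfies \eqref{eq:thin}, and we use Lemmas \ref{lem:slope} and \ref{lem:rough} without rescaling. Fix $\lambda\in(0,c_1]$, set $\tau=\lambda T$, and let $T\to\infty$.

The distance to the line containing a long side of the triangle is annihilated by $\cL$ and is at most one. Initially, it vanishes on the corresponding side of the curve wherever $d\ge T/4$. The barrier in the proof of Lemma \ref{lem:slope} therefore bounds it by $Ce^{-d/2}$ on that side. So, where $d\ge\sqrt T$, the horizontal chords of $\Omega_{-\tau}$ differ from those of the triangle by $o(1)$. Let $W_\pm$ be the lengths of the two chords with $d=\sqrt T$. As $\ell_\pm\ge\tau-1$, we have $|W_+-W_-|\ge\lambda/7$ for large $T$.

Integrating Lemma \ref{lem:rough}(c) over the two caps cut off by these chords gives $k_\pm W_\pm=\pi+o(1)$. Hence $|\kappa^2(0)-\kappa^2(\pi)|\ge c\lambda$. Since $Q(\nu)=Q(-\nu)$, no single form approximates $\kappa^2$ to within $C/T$.

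(c) In the same example, divide the $y$-coordinate by $\tau$. Along a subsequence, $\Omega_{-\tau}$ then converges to a trapezium (compare \cite[Lemma 6.4]{Hu}). It has width at most one, height in $[2,C]$, and horizontal edges whose lengths differ by at least $\lambda/7$. Circles and ovals are centrally symmetric. So, if the inclusions of Theorem \ref{thm:compact} hold along the subsequence with some $h\le1$, then the homogeneous support function $S$ of the trapezium satisfies $|S(v)-S(-v)|\le Ch|v|$. The upper edge has length $S(1,1)+S(-1,1)-2S(0,1)$, and the length of the lower edge is the same expression at the opposite vectors. Hence $h\ge c\lambda$.

For the second statement, start from the closed curve with $p=1+\frac12\cos3\theta$. By symmetry, $v:=-p_\theta$ vanishes at $\theta=0$ and $\theta=\pi/3$ for all time. It satisfies $v_t=p(v_{\theta\theta}+4v)$, and $p\le\frac1{2\tau}+C$ by Lemma \ref{lem:round}. Comparing with $f(t)\sin3\theta$, where $f'=-5f\max p$, we find $v\ge c\tau^{5/2}\sin3\theta$ on $[0,\frac\pi3]$. Since $p(\pi)=p(\frac\pi3)$, this gives $\kappa(0)-\kappa(\pi)\ge c\tau^3$, and so $\sigma(0)-\sigma(\pi)\ge c\tau^4$. As $\sigma\le C\sqrt\tau$, we conclude that $2h\ge\log(\sigma(0)/\sigma(\pi))\ge c\tau^{7/2}$.

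(d) Fix $T$ and let $a>1$. For $t\in[-T,0]$, the Grim Reapers
\[
y=t-\log\cos x\quad\text{and}\quad y=at+2(a-1)T-a^{-1}\log\cos ax
\]
are disjoint, and the region between them has infinite area. At time $-T$, cut this region off with a horizontal line and round the corners. In this way we obtain a closed embedded curve of total curvature at most $5\pi$ which is symmetric about the $y$-axis and encloses area $2\pi T$. Its evolution remains symmetric and stays between the Grim Reapers. By Grayson's theorem \cite{Gr}, it shrinks to a point at time zero, and this point lies on the $y$-axis.

If $a$ is close to one, there is therefore a time $t$ at which the highest point of the curve has $y=t+1$. As $a\to1$, the area $2\pi\tau$ enclosed at this time tends to zero, while the area of the convex hull stays bounded below. The inclusions of Theorem \ref{thm:compact} would bound the ratio of these areas by $e^{4h}$. So they force $h\to\infty$, even though $\tau/T\to0$.
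\end{proof}

\end{document}
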